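\documentclass[prd,twocolumn,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\nn}{\nonumber}
\def\RD{R_{D^{(\ast)}}}
\def\bsll{b\to s\ell^+\ell^-}
\def\bsg{B\to X_s\gamma}
\def\mHp{m_{H^+}}
\def\rsb{\rho_{sb}}
\def\rbb{\rho_{bb}}
\def\rdb{\rho_{db}}
\def\rtau{\rho_{\tau\tau}}
\def\dB{\delta\mathcal{B}}

\begin{document}

\title{\boldmath Neutral Higgs effects in $b\to s\ell^+\ell^-$ and their interplay with $R_{D^{(\ast)}}$ and $W$-mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Data on $\bsll$ decays prefer a lepton universal shift $C_{9\ell}\simeq-1$.
In the general two-Higgs doublet model this shift has been attributed to a charm loop with a charged Higgs boson.
With the complete leading-logarithmic evolution, we find that this loop raises $\mathrm{BR}(\bsg)$ by about $1.3\,|C_{9\ell}|\times10^{-4}$.
Up-type couplings alone then give $C_{9\ell}\gtrsim-0.65$, whatever their texture.
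We show that the same model does reach $C_{9\ell}\simeq-1$ through a bottom loop with the neutral scalars.
This loop affects $\bsg$ about $2.7$ times less, and the underlying four-quark operator mediates no tree-level $B$ decay.
Its box contributions to $B_s$ and $B_d$ mixing cancel together at a scalar mass splitting that does not depend on the flavor-changing couplings.
We give an explicit solution with real couplings and scalars at 165~GeV. It has $R_D$ within $1\sigma$, $\mathrm{BR}(B_c\to\tau\bar\nu)\simeq4\%$, and a $W$ mass in agreement with the LHC measurements.
The solution needs a tuning of about one part in ten, and $R_{D^\ast}$ stays $1.9\sigma$ low unless a third doublet is added.
\end{abstract}

\maketitle

\section{Introduction}

Direct searches have so far revealed no particle beyond the Standard Model (SM).
They still leave room for scalars near the weak scale that decay mostly to jets, and semileptonic $B$ decays offer two reasons to look for such new physics (NP).

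The first is a set of deviations in $\bsll$ branching fractions and angular distributions.
Since the ratios $R_{K^{(\ast)}}$ agree with the SM \cite{LHCbRK}, a NP explanation should be lepton universal.
Fits select the vector operator $(\bar s_L\gamma_\mu b_L)(\bar\ell\gamma^\mu\ell)$, with a shift \cite{Hurth}
\begin{equation}\label{eq:fit}
C_{9\ell}=-0.95\pm0.13 ,
\end{equation}
and later analyses find similar values \cite{Alguero}.
How much of this could be hadronic remains under study \cite{Bordone}.

The second is the excess in $B\to D^{(\ast)}\tau\bar\nu$.
The latest preliminary averages are $R_D=0.358\pm0.024$ and $R_{D^\ast}=0.278\pm0.010$ \cite{Prim}, while the SM gives $0.296\pm0.004$ and $0.254\pm0.005$ \cite{HFLAV}.
The high $W$ mass found by CDF \cite{CDF}, on the other hand, has not been confirmed.
CMS and ATLAS obtain $80360.2\pm9.9$~MeV and $80366.5\pm15.9$~MeV \cite{CMSW,ATLASW}, consistent with the SM.

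Kumar \cite{Kumar} showed that the charged Higgs coupling which explains $\RD$ in the general two-Higgs doublet model (2HDM) also generates a negative $C_{9\ell}$ through a charm loop (see also Refs.~\cite{IguroOmura,CMW}).
That work found $C_{9\ell}\simeq-1$ to be possible for $\mHp\lesssim250$~GeV.
Same-sign top searches were then shown to restrict the spectrum \cite{Iguro23}.
Crivellin and Iguro \cite{CI} found the effect limited to about $-0.6$ by $b\to s\gamma$ and $B_s$ mixing, and a global fit with more couplings followed \cite{GAMBIT}.
All these solutions rest on the charm loop.

In this article we obtain two results.
First, the dipole coefficients quoted in Refs.~\cite{Kumar,CI,GAMBIT} for the charm loop are one-loop matching terms, and a larger term of the same logarithmic order must be added to them.
With it, the benchmark points of Refs.~\cite{Kumar,CI} conflict with $\bsg$, and no choice of up-type couplings alone reaches the central value of Eq.~\eqref{eq:fit}.
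Second, we construct a solution in the same 2HDM that does reach it.
The neutral scalars generate $C_{9\ell}$ through a bottom loop, and the coupling responsible also lets $H^+$ raise $R_D$.

Several ingredients are known.
J\"ager \textit{et al.} \cite{Jager} computed the mixing of the charm operator into the photon dipole and noted, in the effective theory, that it is large.
We add the mixing into the gluon dipole, treat the bottom operator, and derive the consequences for the 2HDM.
Bottom loops as a source of $C_{9\ell}$ were proposed in Ref.~\cite{Datta} with effective scalar operators, and in Ref.~\cite{Aebischer} with TeV-scale scalars, mainly a color octet.
The use of $\rsb$ for $R_D$ appears in Ref.~\cite{CMW}.
The protection of $B$ mixing by a Peccei--Quinn symmetry is familiar from supersymmetry \cite{GJNT}.
To our knowledge, the weak-scale solution given here and its common zero in $B_s$ and $B_d$ mixing are new.

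\section{Higgs interactions and relevant NP parameters}

We use the Higgs basis and the potential of Refs.~\cite{DH,Kumar}, with $\Lambda_6=\Lambda_7=0$ and real $\Lambda_5$.
The doublet without vacuum expectation value is $H_2=(H^+,\phi)$, where $\phi=(H+iA)/\sqrt2$.
Its Yukawa interactions are
\begin{align}\label{eq:L}
\mathcal L={}&-\big[\bar u(V\rho^dR-\rho^{u\dagger}VL)d+\bar\nu\rho^eR\,e\big]H^+\nn\\
&-(\bar d\rho^dR\,d+\bar e\rho^eR\,e)\,\phi-\bar u\rho^uR\,u\,\phi^\ast+\mathrm{H.c.},
\end{align}
with $V$ the CKM matrix and $L,R$ the chiral projectors.
Writing $m_\phi^2=(m_H^2+m_A^2)/2$ and $v=246$~GeV, the masses obey
\begin{equation}\label{eq:masses}
m_H^2-m_A^2=\Lambda_5v^2,\qquad \mHp^2=m_\phi^2-\tfrac12\Lambda_4v^2 .
\end{equation}

We study two setups.
The \emph{up-type setup} has $\rho^d=0$ and arbitrary $\rho^u$, and contains the models of Refs.~\cite{Kumar,Iguro23,CI}.
The \emph{bottom setup} has real couplings
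\begin{equation}\label{eq:texture}
\rho^d=\begin{pmatrix}0&0&\rdb\\0&0&\rsb\\0&0&\rbb\end{pmatrix},\qquad
\rdb=-\frac{V_{us}}{V_{ud}}\,\rsb ,
\end{equation}
together with $\rtau$ and a small $\rho_{tt}$.
All other entries vanish, and $V$ is taken in the standard phase convention.
The choice of $\rdb$ gives $(V\rho^d)_{ub}=V_{ub}\rbb$, which protects $D$ mixing and $B\to\tau\bar\nu$.

The couplings $\rho^d$ and $\rtau$ preserve a $U(1)$ under which $H_2$ has charge $+1$ and $b_R$, $\tau_R$ have charge $-1$.
It is broken only by the small parameters $y_b$, $y_\tau$, $\rho_{tt}$ and $\Lambda_5$, where $y_f=\sqrt2\,m_f/v$.
We accordingly take $\Delta\equiv m_H-m_A\ll m_\phi$.

In both setups the $b\to s$ loops depend on
\begin{align}
X_q&=\frac{(V^\dagger\rho^u)_{sq}(V^\dagger\rho^u)^\ast_{bq}}{V_{tb}V_{ts}^\ast}\quad(q=u,c,t),\nn\\
X_b&=\frac{\rsb\,\rbb^\ast}{V_{tb}V_{ts}^\ast},
\end{align}
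which we take to be real.
The model of Ref.~\cite{Kumar} has $X_c=|\rho_{tc}|^2$.

\section{Observables}

Throughout, $\mu_0$ is the mass of the exchanged scalar, $\mu_b=4.8$~GeV, $\alpha_s(\mu_b)=0.2155$, and $\eta=\alpha_s(\mu_0)/\alpha_s(\mu_b)$.
We use $V_{cb}=0.0418$, $V_{ts}=-0.0411$, $|V_{td}|=0.0086$, and the running masses $m_t=163$~GeV and $m_b=2.75$~GeV at 165~GeV.
Wilson coefficients denote NP contributions.

\subsection{\boldmath $R_D$ and $R_{D^\ast}$}

In the bottom setup, $H^+$ exchange gives
$\mathcal H_{\rm eff}=2\sqrt2G_FV_{cb}\,C_{S,R}\,(\bar c_Lb_R)(\bar\tau_R\nu_{\tau L})$, with
\begin{equation}\label{eq:CSR}
C_{S,R}(\mu_b)=-\eta^{-12/23}\,\frac{(V\rho^d)_{cb}\,\rtau^\ast}{2\sqrt2G_FV_{cb}\,\mHp^2}.
\end{equation}
For real $C_{S,R}$ the observables are \cite{IKW}
\begin{align}\label{eq:RD}
R_D/R_D^{\rm SM}&=1+1.49\,C_{S,R}+1.01\,C_{S,R}^2,\nn\\
R_{D^\ast}/R_{D^\ast}^{\rm SM}&=1+0.11\,C_{S,R}+0.04\,C_{S,R}^2,\nn\\
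\mathrm{BR}(B_c\to\tau\bar\nu)&=0.02\,(1+4.35\,C_{S,R})^2 .
\end{align}

The neutral partner induces $(\bar s_Lb_R)(\bar\tau_R\tau_L)$ with coefficient $\rsb\rtau^\ast/m_\phi^2$.
Using $|\langle0|\bar sRb|\bar B_s\rangle|=f_{B_s}M^2/[2(m_b+m_s)]$, with $M$ the $B_s$ mass, we get
\begin{equation}\label{eq:Bstt}
\Gamma(B_s\to\tau\tau)=\frac{|\rsb\rtau|^2f_{B_s}^2M^5}{64\pi\,m_\phi^4(m_b+m_s)^2}\,(1-2z)\sqrt{1-4z}.
\end{equation}
Here $z=m_\tau^2/M^2$, $f_{B_s}=0.23$~GeV, and the quark masses are taken at $\mu_0$.

\subsection{\boldmath $\bsll$ and $\bsg$}

Exchange of $H^+$ for $q=u,c$, or of $\phi$ for $q=b$, generates $(\bar s_Lq_R)(\bar q_Rb_L)$.
A Fierz transformation turns this into
\begin{align}\label{eq:O6}
-\mathcal H_{\rm eff}&=\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^\ast\,C_6^q\,(\bar s_L^\alpha\gamma^\mu b_L^\beta)(\bar q_R^\beta\gamma_\mu q_R^\alpha),\nn\\
C_6^q(\mu_0)&\equiv\tilde C_q=-\frac{v^2X_q}{4\mu_0^2}.
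\end{align}
For $q=b$ this operator mediates no tree-level $B$ decay.
Closing the $q$ loop with a photon gives a lepton universal $C_{9\ell}$.
The $Z$ penguin is suppressed by $m_q^2/M_W^2$, so $C_{10\ell}$ is negligible.

Let $Q_q$ be the charge of the loop quark, and $Q_S=-\frac13-Q_q$ that of the scalar.
The one-loop dipole matching is \cite{CMW}
\begin{equation}\label{eq:match}
C_7(\mu_0)=\Big(\frac{Q_q}{6}-\frac{Q_S}{12}\Big)\tilde C_q,\qquad C_8(\mu_0)=\frac{\tilde C_q}{6}.
\end{equation}
As in the SM, the four-quark operator also mixes into the dipoles at two loops, and this mixing belongs to the leading-logarithmic (LL) order.
The anomalous dimensions, extracted in the Appendix, are
\begin{align}\label{eq:gam}
(\gamma_7^q,\gamma_8^q)&=\big(-\tfrac{448}{81},\,-\tfrac{119}{27}\big),\quad q=u,c,\nn\\
(\gamma_7^b,\gamma_8^b)&=\big(\tfrac{200}{81},\,-\tfrac{227}{27}\big).
\end{align}
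Define $A_8=-\frac{3}{76}\gamma_8^q$ and $A_7=\frac{3}{80}(\frac{32}{9}A_8-\gamma_7^q)$.
The solution at $\mu_b$ is $C_6^q=\eta^{-24/23}\tilde C_q$ and $C_i=\kappa_i^q\tilde C_q$, with
\begin{align}\label{eq:kappa}
\kappa_9^q={}&\frac{8\pi Q_q}{\alpha_s(\mu_0)}\big(\eta^{-\frac1{23}}-1\big)+\epsilon_9,\nn\\
\kappa_8^q={}&A_8\,\eta^{-\frac{24}{23}}+\big(\tfrac16-A_8\big)\eta^{\frac{14}{23}}+\epsilon_8,\nn\\
\kappa_7^q={}&A_7\big(\eta^{-\frac{24}{23}}-\eta^{\frac{16}{23}}\big)+\Big(\frac{Q_q}{6}-\frac{Q_S}{12}\Big)\eta^{\frac{16}{23}}\nn\\
&+\tfrac83\big(\tfrac16-A_8\big)\big(\eta^{\frac{14}{23}}-\eta^{\frac{16}{23}}\big)+\epsilon_7 .
\end{align}
The small flavor-independent terms $\epsilon_i$ come from the QCD penguins and are computed in the Appendix.
Numerical values are in Table~\ref{tab:kappa}.

\begin{table}[t]
\caption{LL coefficients of Eq.~\eqref{eq:kappa} and slopes of Eq.~\eqref{eq:slopes}. The entries for $u$ equal those for $c$.}
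\label{tab:kappa}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
$\mu_0$ [GeV]&130&165&200&400\\
$\alpha_s(\mu_0)$&0.1120&0.1083&0.1055&0.0965\\
\hline
$\kappa_9^c$&4.44&4.84&5.16&6.38\\
$\kappa_7^c$&0.432&0.448&0.462&0.510\\
$\kappa_8^c$&0.331&0.342&0.351&0.382\\
\hline
$\kappa_9^b$&$-2.03$&$-2.21$&$-2.35$&$-2.88$\\
$\kappa_7^b$&$-0.118$&$-0.122$&$-0.125$&$-0.136$\\
$\kappa_8^b$&0.537&0.561&0.581&0.651\\
\hline
$a_c$&1.36&1.29&1.25&1.12\\
$a_b$&0.51&0.48&0.46&0.40\\
$a_t$&0.38&0.34&0.31&0.21
\end{tabular}
\end{ruledtabular}
\end{table}

There are two checks.
At 200~GeV we find $\kappa_9^c=5.16$, against $5.17$ from the numerical evolution in Ref.~\cite{Kumar}.
Our $\gamma_7^c$ agrees with the direct two-loop result $224/81$ of Ref.~\cite{Jager}, whose operator is $-\frac12$ times ours.

We now turn to the rate.
Let $\dB$ be the shift of $\mathrm{BR}(\bsg)$ in units of $10^{-4}$.
To linear order, $\dB=-8.22\,C_7-1.99\,C_8$ for coefficients at 160~GeV \cite{Misiak15}.
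Rewriting this at $\mu_b$ with the LL dipole evolution gives
\begin{equation}\label{eq:dB}
\dB=-13.2\,C_7(\mu_b)-0.98\,C_8(\mu_b).
\end{equation}
The measured $3.49\pm0.19$ \cite{HFLAV} and the prediction $3.40\pm0.17$ \cite{Misiak20} require\footnote{The SM prediction was recently updated \cite{Misiak26}. All our results are given as shifts and can be compared with it directly.}
\begin{equation}\label{eq:dBexp}
\dB=0.09\pm0.25 .
\end{equation}

Each loop is controlled by a single number $X_q$, so the couplings can be eliminated.
In the up-type setup $X_u+X_c$ and $X_t$ are traded for $C_{9\ell}$ and $C_{10\ell}$, using the top-loop formulas of the Appendix.
We obtain
\begin{align}\label{eq:slopes}
\dB&=-a_c\,C_{9\ell}-a_t\,C_{10\ell}&&\text{(up-type setup)},\nn\\
\dB&=-a_b\,C_{9\ell}&&\text{(bottom loop)},
\end{align}
with $a_q=(13.2\,\kappa_7^q+0.98\,\kappa_8^q)/\kappa_9^q$ for $q=c,b$.
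The ratio $a_c/a_b$ is about $2.7$.
Part of the reason is that $C_7$ and $C_8$ add in Eq.~\eqref{eq:dB} for the charm loop, but have opposite signs for the bottom loop.

In the bottom setup $\rho_{tt}$ adds the usual chirally enhanced dipole \cite{CDGG}.
For $\mHp\simeq m_t$ it reads
\begin{equation}\label{eq:rtt}
(C_7,C_8)(\mu_0)=\frac{\rho_{tt}\,(V\rho^d)_{tb}}{y_ty_b}\Big(\frac7{36},\frac16\Big).
\end{equation}

Two higher-order effects indicate the accuracy of these results.
The first is the nonlogarithmic one-loop part of $C_{9\ell}$.
It adds $(Q_S-8Q_q)/9$ to $\kappa_9^q$ \cite{CMW}, and adds to $C_{9\ell}$ the matrix element
\begin{equation}
-4Q_q\,C_6^q(\mu_b)\int_0^1\!dy\,y(1-y)\ln\frac{m_q^2-y(1-y)q^2}{\mu_b^2}.
\end{equation}
For the charm loop these terms raise $|C_{9\ell}|$ by up to about $40\%$ at low $q^2$.
For the bottom loop, with pole mass $4.8$~GeV, they lower it by $13\%$, and the variation over the whole $q^2$ range is about $5\%$.
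The second is the scale dependence of $\dB$.
Doubling or halving $\mu_b$ changes it by about $-25\%$ or $+45\%$ for the charm loop, and by up to a factor of two for the bottom loop.

\subsection{Neutral meson mixing}\label{sec:mix}

In the bottom setup three operators matter:
$O_1=(\bar s_L\gamma^\mu b_L)^2$, $O_2=(\bar s_Lb_R)^2$ and $O_4=(\bar s_Lb_R)(\bar s_Rb_L)$.
The box with two $\phi$ and two $b_R$ lines has the same form as the charm box of Ref.~\cite{Kumar}.
Tree-level exchange of $H$ and $A$ gives the other two coefficients:
\begin{align}\label{eq:C124}
C_1&=\frac{(\rsb\rbb^\ast)^2}{128\pi^2m_\phi^2},\qquad C_4=-\frac{\rsb\,\rho_{bs}^\ast}{m_\phi^2},\nn\\
C_2&=\frac{\rsb^2}{4}\Big(\frac1{m_A^2}-\frac1{m_H^2}\Big)\simeq\frac{\rsb^2\,\Delta}{2m_\phi^3}.
\end{align}
Here $\Delta$ and $\rho_{bs}$ are effective zero-momentum parameters that include the one-loop self-energy and vertex corrections.
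The zero for $\rho_{bs}$ in Eq.~\eqref{eq:texture} is meant in this sense.
Boxes with $H^+$ need $\rho_{tt}$ and are below $10^{-3}$ of the SM amplitude.

Relative to the SM, the NP amplitude is
\begin{equation}
R_s=\frac{C_1+r_2C_2+r_4C_4}{C_1^{\rm SM}},\qquad r_i=\frac{\langle O_i(\mu_0)\rangle}{\langle O_1(\mu_0)\rangle},
\end{equation}
where $C_1^{\rm SM}=5.14\times10^{-8}\,(V_{tb}V_{ts}^\ast)^2~\mathrm{GeV}^{-2}$.
At $\mu_0=165$~GeV the lattice matrix elements give $r_2=-1.91$ and $r_4=4.3$ (see the Appendix).
Both $C_1$ and $C_2$ are proportional to $\rsb^2$, and $r_2$ is negative.
For $\rho_{bs}=0$ the amplitude therefore factorizes:
\begin{equation}\label{eq:blind}
R_s=\frac{C_1}{C_1^{\rm SM}}\Big(1-\frac{\Delta}{\Delta_0}\Big),\qquad
\Delta_0=\frac{\rbb^2\,m_\phi}{64\pi^2|r_2|}.
\end{equation}

The zero $\Delta_0$ depends on neither the size nor the phase of $\rsb$.
The $B_d$ amplitude $R_d$ follows from $s\to d$, with $r_2=-1.82$, so its zero lies within $5\%$ of the same splitting.
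One real parameter thus removes the NP effects in both mass differences and both mixing phases, up to $SU(3)$ breaking.

Higher-order QCD corrections and double insertions of Eq.~\eqref{eq:O6} are also proportional to $\rsb^2$.
The latter are of relative order $m_b^2\ln(m_\phi/m_b)/m_\phi^2$.
We estimate that together they can move $\Delta_0$ by about $20\%$.
They cannot remove the zero, because $R_s$ is linear in $\Delta$.

Kaon and $D$ mixing receive box contributions to the analogues of $O_1$,
\begin{equation}\label{eq:KD}
C_K=\frac{(\rdb\rsb^\ast)^2}{128\pi^2m_\phi^2},\qquad
C_D=\frac{[(V\rho^d)_{ub}(V\rho^d)_{cb}^\ast]^2}{128\pi^2\mHp^2}.
\end{equation}
For the texture \eqref{eq:texture}, $C_K$ is real and leaves $\varepsilon_K$ unchanged.
The mass difference requires $|C_K|<9\times10^{-13}~\mathrm{GeV}^{-2}$ \cite{INP}.

\subsection{\boldmath Shift in $M_W$}

For $m_H\simeq m_A$ the oblique parameters reduce to \cite{BHR}
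\begin{equation}
T\simeq\frac{(\mHp-m_\phi)^2}{12\pi^2\alpha_ev^2},\qquad S=\frac1{12\pi}\ln\frac{m_\phi^2}{\mHp^2},
\end{equation}
and
\begin{equation}
\delta M_W=\frac{\alpha_eM_W}{2(c_W^2-s_W^2)}\Big(c_W^2T-\frac S2\Big).
\end{equation}
A degenerate doublet gives no shift, as the LHC measurements prefer.
The CDF value would follow for $m_\phi=165$~GeV and $\mHp\simeq260$~GeV.
That choice would leave $C_{9\ell}$ and $\Delta_0$ intact, but would reduce $C_{S,R}$ by a factor of about $2.4$.

\section{Results}

We begin with the up-type setup.
The best-fit point of Ref.~\cite{Kumar} has $|\rho_{tc}|=0.659$ and $\mHp=200$~GeV.
This gives $\tilde C_c=-0.164$, $C_7(\mu_b)=-0.076$ and $\dB=1.06$.
The benchmark BM3 of Ref.~\cite{CI} has $|\rho_{tc}|=0.47$ and $\mHp=130$~GeV, and gives $\dB=1.19$.
These values exceed Eq.~\eqref{eq:dBexp} by $3.8$ and $4.3$ standard deviations, counting experimental and SM errors.
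Doubling $\mu_b$ still leaves about three.

Changing the texture does not help.
At $2\sigma$, $\dB<0.60$, and $B_s\to\mu^+\mu^-$ limits $|C_{10\ell}|$ to about $0.6$.
Equation~\eqref{eq:slopes} and Table~\ref{tab:kappa} then give, at LL and for $\mHp$ between 130 and 400~GeV,
\begin{equation}\label{eq:cap}
C_{9\ell}>-\frac{0.60+0.6\,a_t}{a_c}\gtrsim-0.65 .
\end{equation}
Without the top loop the limit lies between $-0.44$ and $-0.54$.
Neither limit uses $B_s$ mixing.
The nonlogarithmic terms discussed above can relax the limits on the effective low-$q^2$ coefficient by up to $40\%$.
They do not affect the conflict of the two benchmarks with $\bsg$.

The bound does not apply if $\rho^d\neq0$, as in Ref.~\cite{GAMBIT}, since Eq.~\eqref{eq:rtt} can then offset the dipole.
Even then, $C_{9\ell}=-1$ from the charm loop implies $C_6^c(\mu_b)\simeq-0.4$.
This is more than ten times the SM coefficient of the same operator, and it enters $b\to c\bar cs$ decays at tree level.

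We now turn to the bottom setup, and take
\begin{gather}
\mHp=m_\phi=165~\mathrm{GeV},\qquad\Delta=8.5~\mathrm{MeV},\nn\\
\rbb=0.25,\qquad\rsb=0.145,\qquad\rdb=-0.0335,\nn\\
\rho_{tt}=0.015,\qquad\rtau=-0.015 .\label{eq:BM}
\end{gather}
Then $X_b=-0.882$, $\tilde C_b=0.490$, $(V\rho^d)_{cb}=0.159$ and $C_{S,R}=0.091$.
The predictions are collected in Table~\ref{tab:BM}.

\begin{table}[t]
\caption{Predictions for the point \eqref{eq:BM}. The value of $C_{9\ell}$ in parentheses includes the nonlogarithmic one-loop term. $C_K$ and $C_D$ are in $\mathrm{GeV}^{-2}$.}
\label{tab:BM}
\begin{ruledtabular}
\begin{tabular}{lcc}
&Prediction&Data or limit\\
\hline
$C_{9\ell}$&$-1.08\ (-0.94)$&$-0.95\pm0.13$\\
$C_7(\mu_b)$&$-0.026$&$|C_7|<0.04$ \cite{GAMBIT}\\
$\dB$&$0.05$&$0.09\pm0.25$\\
$R_s$&$0.00$&$|R_s|\lesssim0.1$ \cite{DiLuzio}\\
$|R_d|$&$0.03$&$\lesssim0.1$\\
$C_K$&$6.9\times10^{-13}$&$<9\times10^{-13}$\\
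$|C_D|$&$6\times10^{-16}$&$\lesssim10^{-13}$ \cite{INP}\\
$R_D$&$0.339$&$0.358\pm0.024$\\
$R_{D^\ast}$&$0.257$&$0.278\pm0.010$\\
$\mathrm{BR}(B_c\to\tau\bar\nu)$&$3.9\%$&$\lesssim60\%$ \cite{Kumar}\\
$\mathrm{BR}(B_s\to\tau\tau)$&$1.3\times10^{-3}$&$<6.8\times10^{-3}$ \cite{LHCbtt}\\
$\delta M_W$&$0$&SM-like \cite{CMSW,ATLASW}
\end{tabular}
\end{ruledtabular}
\end{table}

The central value of Eq.~\eqref{eq:fit} is reached with or without the nonlogarithmic term.
The ratios $R_{K^{(\ast)}}$ and the rate of $B_s\to\mu^+\mu^-$ are SM-like.
The rate of $B\to\tau\bar\nu$ rises by only $5\%$.
Loop corrections to leptonic $\tau$ and $Z$ decays scale as $\rtau^2/16\pi^2\sim10^{-6}$.
There is no right-handed top--charm coupling, so the same-sign top constraint of Ref.~\cite{Iguro23} does not arise.

Two cancellations enter this solution.
For $\rho_{tt}=0$ one has $\dB=0.52$, which is $1.7\sigma$ high, and $C_7=-0.060$, which lies outside the range in Table~\ref{tab:BM}.
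The small $\rho_{tt}$ halves $C_7$, and can absorb higher-order changes in the dipole.
For $\Delta=0$ the box gives $R_s=0.44$ and $|R_d|=0.54$.
By Eq.~\eqref{eq:blind}, both fall below $0.1$ for $7.3~\mathrm{MeV}<\Delta<10.5~\mathrm{MeV}$.
The splitting corresponds to $\Lambda_5\simeq5\times10^{-5}\simeq3(\rbb y_b)^2$, which is of the order suggested by the $U(1)$ breaking.

The strongest tuning is the condition $\rho_{bs}=0$.
The one-loop evolution of the down Yukawa matrix \cite{FLS} contains
\begin{equation}
16\pi^2\frac{dY_d}{d\ln\mu}\supset\Gamma\,Y_d,\qquad
\Gamma=-\tfrac32Y_uY_u^\dagger+\tfrac12\rho^d\rho^{d\dagger}.
\end{equation}
This generates an entry $2y_sy_b\Gamma_{sb}/16\pi^2$ in $Y_d^\dagger Y_d$ per unit of $\ln\mu$, and so rotates $b_R$ into $s_R$.
Hence
\begin{equation}
\Big|\frac{d\rho_{bs}}{d\ln\mu}\Big|=\frac{m_s}{m_b}\,\frac{\rbb|\Gamma_{sb}|}{8\pi^2}\simeq4\times10^{-6}.
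\end{equation}
Keeping the $O_4$ term of $R_s$ below $0.1$ requires $|\rho_{bs}|\lesssim4\times10^{-7}$.
This is a tuning of one part in ten for each $e$-fold of running, and we have no symmetry that explains it.

The point \eqref{eq:BM} brings $R_D$ within $0.8\sigma$, and $\rtau=-0.021$ gives its central value.
It leaves $R_{D^\ast}$ $1.9\sigma$ low, and in this one observable it does less well than the charm-loop models.
The deficit can be removed with a third doublet that does not mix with $H_2$ and carries the $\tau$ coupling instead.
Let its only quark coupling join $c_R$ to the doublet containing $b_L$.
It then has $X_c=0$ and leaves the $b\to s$ results unchanged, while it explains $\RD$ in the known way \cite{Iguro22}.
For example, a coefficient $C_{S,L}=-0.35\pm0.8i$ of $(\bar c_Rb_L)(\bar\tau_R\nu_{\tau L})$ gives $R_D=0.370$, $R_{D^\ast}=0.272$ and $\mathrm{BR}(B_c\to\tau\bar\nu)=37\%$ \cite{IKW}.

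Two further tests lie beyond our calculation.
The first is direct production.
The neutral scalars decay to $b\bar b$, $bs$ and $\tau\tau$ with branching fractions $0.74$, $0.25$ and $9\times10^{-4}$.
Multiplying the SM-like $b\bar bH$ cross section at 13~TeV, about $0.2$~pb \cite{YR4}, by $2(\rbb/y_b)^2$ gives about $100$~pb.
The resulting $\tau\tau$ rate is $0.09$~pb, and $bs$ fusion should add a comparable amount.
For comparison, ATLAS excludes $0.23$~pb at 200~GeV, the lowest mass it covers \cite{ATLAStt}.
The $b\bar b$ rate equals that of a type-II model with $\tan\beta\simeq14$, the lower end of the range of limits in Ref.~\cite{CMSbb8}.
The CMS searches of Refs.~\cite{CMStt,CMSbb13} cover 165~GeV and should be close to these rates.
We have not recast them, so the collider viability of the point is an estimate and is not established.

The second test is charmless hadronic decays.
The bottom loop shifts the QCD penguin coefficients by
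\begin{equation}
(C_3,\dots,C_6)=(0.009,\,-0.020,\,0.006,\,-0.026),
\end{equation}
about $80\%$ of their LL SM values and with the same signs.
It also gives $C_8=0.30$.
These shifts carry no new weak phase in $b\to s$ transitions.
Testing them against $B\to K\pi$ and related modes needs a treatment of power corrections that we have not attempted.

\section{Conclusions}

We have given the complete LL evolution for Higgs-induced quark loops in $b\to s$ transitions.
It ties the charm-loop $C_{9\ell}$ to a large increase of $\bsg$.
The benchmarks of Refs.~\cite{Kumar,CI} are in conflict with that rate, and up-type couplings alone obey Eq.~\eqref{eq:cap}.

The 2HDM can nevertheless give $C_{9\ell}\simeq-1$, through a bottom loop with the neutral scalars.
This solution needs no large $b\to c\bar cs$ operator, no new CP phase and no large $B_c\to\tau\bar\nu$ rate.
Its effects on $B_s$ and $B_d$ mixing cancel together at the splitting $\Delta_0$ of Eq.~\eqref{eq:blind}.
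The charged partner brings $R_D$ within $1\sigma$, and $M_W$ stays at its SM value.
The costs are the tuning of $\rho_{bs}$, two milder cancellations, and an $R_{D^\ast}$ close to the SM in the two-doublet version.
The solution predicts a nearly $q^2$-independent $C_{9\ell}$, $\mathrm{BR}(B_s\to\tau\tau)\sim10^{-3}$, larger QCD penguins, and a light $b\bar b$ and $\tau\tau$ resonance near the present LHC sensitivity.

\appendix

\section{Renormalization group evolution and loop functions}

\emph{Anomalous dimensions.}
The SM penguin operator $O_6$ is the sum of the operators \eqref{eq:O6} over $n_u$ up-type and $n_d$ down-type flavors.
With $f=n_u+n_d$, its row in the scheme-independent LL matrix is \cite{Ciuchini,BBL}
\begin{align}
(\gamma_{63},\dots,\gamma_{66})&=f\,p+(0,0,0,-16),\nn\\
\gamma_{67}&=\frac{-448\,n_u+200\,n_d}{81},\nn\\
\gamma_{68}&=-4-\frac{119}{27}f,
\end{align}
where $p=(-\frac29,\frac23,-\frac29,\frac23)$.

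The terms proportional to $n_u$, $n_d$ or $f$ come from contracting $q_R$ with $\bar q_R$, once for each flavor.
The entry $-16$ is the multiplicative renormalization common to all flavors.
The entry $-4$ comes from contracting $b_L$ with $\bar q_R$ through a mass insertion, and exists only for $q=b$.
The corresponding contraction for $q=s$ is proportional to $m_s$ and is dropped.
This decomposition gives Eq.~\eqref{eq:gam}.

\emph{Evolution.}
Let $x=-\frac3{46}\ln\eta$ and $P=(C_3,\dots,C_6)$.
The five-flavor equations are \cite{BBL}
\begin{align}\label{eq:RGE}
\partial_xC_6^q&=16\,C_6^q,\nn\\
\partial_xP&=-\gamma_P^TP-p\,C_6^q,\nn\\
\partial_xC_8&=-\tfrac{28}3C_8-\gamma_8^qC_6^q-w_8\cdot P,\nn\\
\partial_xC_7&=-\tfrac{32}3C_7+\tfrac{32}9C_8-\gamma_7^qC_6^q-w_7\cdot P,\nn\\
\partial_xC_{9\ell}&=\frac{16\pi}{3\alpha_s(\mu_0)}\,e^{-46x/3}\,(Q_qC_6^q+w_9\cdot P),
\end{align}
with
\begin{align}
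\gamma_P&=\frac19\begin{pmatrix}-22&66&-4&12\\44&12&-10&30\\0&0&18&-54\\-10&30&-10&-114\end{pmatrix},\nn\\
w_7&=\tfrac1{81}(-464,\,136,\,288,\,-296),\nn\\
w_8&=\tfrac1{27}(545,\,512,\,-531,\,-703),\nn\\
w_9&=\tfrac13(1,\,-5,\,3,\,1).
\end{align}
Dropping $P$ makes the system triangular.
Its solution with the initial values \eqref{eq:match} is Eq.~\eqref{eq:kappa} without the $\epsilon_i$.

To restore $P$, write $P=\tilde C_q\sum_nP_nx^n/n!$.
Then $P_0=0$ and $P_{n+1}=-\gamma_P^TP_n-16^np$, so that
\begin{align}
P/\tilde C_q={}&(0.222,\,-0.667,\,0.222,\,-0.667)\,x\nn\\
&+(3.31,\,-4.59,\,0.86,\,-7.93)\,x^2\nn\\
&+(16.7,\,-25.7,\,4.8,\,-56.6)\,x^3\nn\\
&+(64,\,-89,\,15,\,-270)\,x^4+\dots
\end{align}
Since $x\lesssim0.05$, these terms suffice at the percent level.
Inserting them in Eq.~\eqref{eq:RGE} gives, for the four masses of Table~\ref{tab:kappa},
\begin{align}
\epsilon_9&=0.125,\ 0.141,\ 0.155,\ 0.207,\nn\\
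\epsilon_8&=-0.009,\ -0.010,\ -0.011,\ -0.015,
\end{align}
and $\epsilon_7$ between $-0.001$ and $-0.002$.

\emph{Top loop.}
With $Y=X_t/y_t^2$, $y=m_t^2/\mHp^2$ and $s_W^2=0.231$, the matching conditions are \cite{CDGG,CMW}
\begin{align}
C_{7,8}&=\frac Y3F_{7,8},\qquad C_{10\ell}=-\frac{Ym_t^2}{8s_W^2M_W^2}\,f_Z,\nn\\
C_{9\ell}&=-(1-4s_W^2)\,C_{10\ell}-\frac Y{18}f_\gamma,
\end{align}
where
\begin{align}
F_7&=\frac{y(7-5y-8y^2)}{24(y-1)^3}+\frac{y^2(3y-2)}{4(y-1)^4}\ln y,\nn\\
F_8&=\frac{y(2+5y-y^2)}{8(y-1)^3}-\frac{3y^2}{4(y-1)^4}\ln y,\nn\\
f_Z&=\frac y{y-1}-\frac{y\ln y}{(y-1)^2},\nn\\
f_\gamma&=\frac{38y-79y^2+47y^3}{6(y-1)^3}-\frac{4y-6y^2+3y^4}{(y-1)^4}\ln y .
\end{align}
We insert these dipoles directly in the formula for $\dB$ at 160~GeV.
The slope in Eq.~\eqref{eq:slopes} is then $a_t=-(\dB+a_cC_{9\ell})/C_{10\ell}$, evaluated for the top loop alone.

\emph{Mixing matrix elements.}
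Let $O_3$ be the color-crossed partner of $O_2$, and $k_i=\langle O_i\rangle/\langle O_1\rangle$ at the scale $\bar m_b$.
The lattice bag parameters of Ref.~\cite{HPQCD} give $(k_2,k_3,k_4)=(-1.00,0.20,1.67)$ for $B_s$, and $(k_2,k_3)=(-0.95,0.18)$ for $B_d$.
The LL evolution \cite{BMU}, with $\bar\eta=\alpha_s(\mu_0)/\alpha_s(\bar m_b)=0.481$, yields
\begin{align}
r_2=\bar\eta^{-\frac6{23}}\big[&(0.983\,\bar\eta^{-0.631}+0.017\,\bar\eta^{0.718})\,k_2\nn\\
&-0.064\,(\bar\eta^{-0.631}-\bar\eta^{0.718})\,k_3\big]
\end{align}
and $r_4=\bar\eta^{-30/23}k_4$.
These give the values used in Sec.~\ref{sec:mix}.

\end{document}
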